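\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Bern}{\operatorname{Bern}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calT}{\mathcal T}
\newcommand{\PRGG}{\mathbb P_{\mathrm{RGG}}}
\newcommand{\PER}{\mathbb P_{\mathrm{ER}}}

\title{A Short Proof of the Detection Threshold\\ for Random Geometric Graphs in the $d>n$ Regime}
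\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ independent uniform points on the unit sphere in $\R^d$, and join two of them when their inner product exceeds the level that gives edge density $p$. Du, Mao, Sun, Wu, and Xu proved that the Kullback--Leibler divergence of this graph from the Erd\H{o}s--R\'enyi graph vanishes when $d\gg(nh(p))^3$, $d\ge(1+\epsilon)n$, and $\epsilon/n\le p\le1-\epsilon$, where $h$ is the binary entropy. We give a short proof of their theorem, with the explicit rate $O_\epsilon((nh(p))^3/d)$. One argument covers both sparse and dense graphs.

The proof exposes one edge at a time and reveals every latent point except the two endpoints of that edge. The endpoints are then independent and uniform on two cells of a partition of the sphere, so the posterior law of the whole configuration is never needed. The cells are controlled by hypercontractivity and the divergence theorem.
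\end{abstract}

\tableofcontents

\section{Introduction}

In a random geometric graph (RGG), each vertex has a hidden position and the edges record which positions are close \cite{Gil61,Pen03}. We consider the spherical model with a hard threshold, whose study in high dimensions began with \cite{DGLU11}.

Let $x_1,\dots,x_n$ be independent samples from the uniform probability measure $\sigma$ on $\Sph$. Given $p\in(0,1)$, define $\tau$ by $\Prob(\ip{x_1}{x_2}\ge\tau)=p$. The RGG has edge indicators $A_{ij}=\one\{\ip{x_i}{x_j}\ge\tau\}$ for $i\ne j$. Write $\PRGG$ for its law and $\PER$ for the law of the Erd\H{o}s--R\'enyi graph $G(n,p)$. The detection problem asks how large $d$ must be before no test can tell these laws apart, that is, before $\TV(\PRGG,\PER)\to0$.

Counting signed triangles detects the geometry when $d\ll(nh(p))^3$, where $h(p)=p\log\frac1p+(1-p)\log\frac1{1-p}$ \cite{BDER16,LMSY22}. The detection threshold conjecture says that every test fails when $d\gg(nh(p))^3$. Impossibility of detection has been proved under each of the following conditions:
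\begin{itemize}
\item $d\gg n^3$, for fixed $p$ \cite{BDER16};
\item $d\gg n^3p^2\operatorname{polylog}(n)$ for $1/n\ll p\ll1$, and $d\gg(\log n)^{36}$ for $p=\Theta(1/n)$ \cite{LMSY22}, improving on \cite{BBN20};
\item $d\gg(nh(p))^3$ and $d\ge(1+\epsilon)n$, for $\epsilon/n\le p\le1-\epsilon$ \cite{DMSWX26a};
\item $d\gg(nh(p))^3$, for $n^{-1/5}\operatorname{polylog}(n)\le p\le1/3$ \cite{HMS26};
\item $d\gg(nh(p))^3$, for $n^{-1+\delta}\le p\ll1$ with $\delta>0$ fixed \cite{DMSWX26b}.
\end{itemize}
The last three results reach the conjectured scale. They rest, respectively, on a log-concavity analysis of the posterior Gram matrix, a pointwise expansion of the likelihood, and a system of cavity recurrences.

This paper gives a short proof of the third result, due to Du, Mao, Sun, Wu, and Xu \cite[Theorem~1]{DMSWX26a}, in a quantitative form.

\begin{theorem}[Main result]\label{thm:main}
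For every $\epsilon\in(0,1)$ there are constants $C$ and $n_0$ such that, if $n\ge n_0$, $\epsilon/n\le p\le1-\epsilon$, and $d\ge(1+\epsilon)n$, then
\[
\KL(\PRGG\|\PER)\le C\,\frac{(nh(p))^3}{d}.
\]
In particular, if also $d\gg(nh(p))^3$, then $\KL(\PRGG\|\PER)=o(1)$, and hence $\TV(\PRGG,\PER)=o(1)$ by Pinsker's inequality.
\end{theorem}

The proof uses no result from the RGG literature. Its outside inputs are basic facts about the sphere and its harmonics, Gaussian hypercontractivity, and the usual bound on the singular values of a Gaussian matrix. Each is stated where it is first needed. Section~\ref{sec:conclusion} compares the argument with earlier ones and records the ideas it borrows.

\subsection{Notations}

The hypotheses of Theorem~\ref{thm:main} are in force throughout, with $n_0$ large enough. Constants implicit in $\lesssim$ and $\asymp$ depend only on $\epsilon$. Put
\[
m=n-2,\qquad \ell=\log(e/p),\qquad
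\kappa(s)=\frac{\one\{s\ge\tau\}-p}{\sqrt{p(1-p)}}.
\]
Since $p\le1-\epsilon$, we have $h(p)\asymp p\ell$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_s$ for the norm of $L^s(\sigma)$, and $\ip\cdot\cdot_\sigma$ for the inner product of $L^2(\sigma)$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$. For $S\subseteq\Sph$ of positive measure, $f_S=\one_S/\sigma(S)$ is the uniform density on $S$.

Let $\calH_k$ be the space of spherical harmonics of degree $k$, let $N_k$ be its dimension, and let $P_k$ be the orthogonal projection onto it. We use the following facts \cite[Chapter~1]{DX13}. The space $L^2(\sigma)$ is the orthogonal sum of the $\calH_k$. An integral operator whose kernel depends only on $\ip xy$ acts on each $\calH_k$ as a scalar. Every $Y\in\calH_k$ satisfies $\|Y\|_\infty\le\sqrt{N_k}\,\|Y\|_2$. Finally, $N_k=\binom{d+k-2}{k}+\binom{d+k-3}{k-1}$ for $k\ge1$, so $N_k$ is nondecreasing in $k$ and
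\begin{equation}\label{eq:dim}
\Big(\frac d{2k}\Big)^k\le N_k\le d^k.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

There are three ingredients.
\begin{itemize}
\item Section~\ref{sec:KL} bounds the divergence by $\binom n2\E\|\Pi K\Pi\|_\HS^2$. Here $K$ is the operator with kernel $\kappa(\ip xy)$, and $\Pi$ averages over the \textbf{cells} cut out by $n-2$ of the latent points.
\item Section~\ref{sec:harmonic} diagonalizes $K$ and bounds the \textbf{Hilbert--Schmidt norm} of $\Pi$ on each eigenspace (Theorem~\ref{thm:HS}). This is enough for all degrees $k\ge3$.
\item Section~\ref{sec:low} bounds the \textbf{operator norm} of $\Pi$ in degrees one and two (Theorem~\ref{thm:op}), which supplies the remaining factor.
\end{itemize}
We combine them in Section~\ref{sec:complete}. Theorems~\ref{thm:HS} and~\ref{thm:op} are proved in Section~\ref{sec:cells}.

\subsection{KL reduction}\label{sec:KL}

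Let $X$ be the $m\times d$ matrix with rows $x_1^\top,\dots,x_m^\top$. Partition $\Sph$ according to the value of
\[
a(y)=\big(\one\{\ip y{x_i}\ge\tau\}\big)_{i\le m}\in\{0,1\}^m,
\]
and call the parts of positive measure \emph{cells}. Let $\Pi$ be the conditional expectation with respect to this partition. It is an orthogonal projection on $L^2(\sigma)$ that depends on $X$. The functions $\one_S/\sqrt{\sigma(S)}$, with $S$ a cell, form an orthonormal basis of its range. Define also
\[
(Kf)(x)=\int\kappa(\ip xy)f(y)\,\sigma(\mathrm dy),
\qquad\text{so that}\qquad \|K\|_\HS^2=\E\,\kappa(\ip{x_1}{x_2})^2=1.
\]

\begin{lemma}\label{lem:KL}
$\KL(\PRGG\|\PER)\le\binom n2\,\E\|\Pi K\Pi\|_\HS^2$.
\end{lemma}

\begin{proof}
Order the pairs $e=\{i,j\}$ arbitrarily and put $\kappa_e=\kappa(\ip{x_i}{x_j})$. Let $\mathcal F_e$ be generated by all edge indicators other than $A_e$, together with all latent points other than $x_i,x_j$. The chain rule, the bound $\KL(\Bern(p')\|\Bern(p))\le\frac{(p'-p)^2}{p(1-p)}$, and Jensen's inequality give
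\[
\KL(\PRGG\|\PER)
\le\sum_e\E\Big[\E[\kappa_e\mid A_{e'},\,e'<e]^2\Big]
\le\sum_e\E\Big[\E[\kappa_e\mid\mathcal F_e]^2\Big].
\]
The terms of the last sum are equal by symmetry, so take $e=\{n-1,n\}$. Then $\mathcal F_e$ records exactly $X$ and the cells $S\ni x_{n-1}$ and $S'\ni x_n$. Given this information, $x_{n-1}$ and $x_n$ are independent and uniform on $S$ and $S'$. Hence $\E[\kappa_e\mid\mathcal F_e]=\ip{f_S}{Kf_{S'}}_\sigma$, and its second moment given $X$ is
\[
\sum_{S,S'}\sigma(S)\sigma(S')\ip{f_S}{Kf_{S'}}_\sigma^2=\|\Pi K\Pi\|_\HS^2.\qedhere
\]
\end{proof}

\subsection{Estimates on harmonic components}\label{sec:harmonic}

Since $K$ annihilates constants, we can write
\begin{equation}\label{eq:spectral}
K=\sum_{k\ge1}\lambda_kP_k,\qquad w_k:=\lambda_k^2N_k,\qquad \sum_{k\ge1}w_k=\|K\|_\HS^2=1.
\end{equation}
We never compute the $\lambda_k$. Both estimates below come from one inequality for subsets of the sphere, applied to a cap and to a cell.

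\begin{theorem}\label{thm:HS}
We have $w_k\lesssim p\ell^k$ for $k=1,2$. Moreover, uniformly in $k\ge1$,
\[
\E\|P_k\Pi\|_\HS^2\lesssim N_k\Big(\frac{np\ell}{d}\Big)^{\min\{k,3\}}.
\]
\end{theorem}

\subsection{Operator norm in degrees one and two}\label{sec:low}

Let $\gamma=\frac12(1-(1+\epsilon)^{-1/2})$, and let $\calG$ be the event that all $m$ singular values of $X$ lie in $[\gamma/2,2/\gamma]$. Then
\begin{equation}\label{eq:good}
\Prob(\calG^c)\le2ne^{-\gamma^2d/2}.
\end{equation}
Indeed, $X$ is obtained by normalizing the rows of an $m\times d$ standard Gaussian matrix. The singular values of such a matrix lie within $\sqrt m+s$ of $\sqrt d$ with probability at least $1-2e^{-s^2/2}$ \cite[Corollary~5.35]{Ver12}. Apply this with $s=\gamma\sqrt d$ to the matrix and to each of its rows. Since $\sqrt m\le(1-2\gamma)\sqrt d$, all singular values and row norms lie in $[\gamma\sqrt d,2\sqrt d]$ outside an event of probability $2(m+1)e^{-\gamma^2d/2}$. This proves \eqref{eq:good}.

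\begin{theorem}\label{thm:op}
On $\calG$, we have $\|\Pi P_k\|_\op^2\lesssim p\ell^k$ for $k=1,2$.
\end{theorem}

For $k=1$ the two theorems have a simple meaning. Suppose we estimate $\sqrt d\,y$, with $y\sim\sigma$, from the cell of $y$. Theorem~\ref{thm:HS} says that the explained variance, summed over all coordinates, is $O(nh(p))$ on average. Theorem~\ref{thm:op} says that no single direction receives more than $O(h(p))$ of it.

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split $K=\lambda_1P_1+\lambda_2P_2+K'$. For $k=1,2$ use $\|\Pi P_k\Pi\|_\HS\le\|\Pi P_k\|_\op\|P_k\Pi\|_\HS$, and for the rest use $\|\Pi K'\Pi\|_\HS\le\|K'\Pi\|_\HS$. As the $P_k$ have orthogonal ranges,
\[
\frac13\|\Pi K\Pi\|_\HS^2
\le\sum_{k=1}^2\lambda_k^2\|\Pi P_k\|_\op^2\|P_k\Pi\|_\HS^2
+\sum_{k\ge3}\lambda_k^2\|P_k\Pi\|_\HS^2.
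\]
Theorems~\ref{thm:HS} and~\ref{thm:op}, together with \eqref{eq:spectral}, now give
\begin{align}
\E\big[\one_\calG\|\Pi K\Pi\|_\HS^2\big]
&\lesssim(p\ell)^2\,\frac{np\ell}d+(p\ell^2)^2\Big(\frac{np\ell}d\Big)^2+\Big(\frac{np\ell}d\Big)^3\notag\\
&=\frac{n(p\ell)^3}{d}\Big(1+p\ell^3\,\frac nd+\frac{n^2}{d^2}\Big).\label{eq:three}
\end{align}
The last factor is bounded, because $n\le d$ and $p\log^3(e/p)$ is bounded on $(0,1)$. On $\calG^c$ we use $\|\Pi K\Pi\|_\HS\le\|K\|_\HS=1$. Lemma~\ref{lem:KL} and \eqref{eq:good} therefore yield
\[
\KL(\PRGG\|\PER)\lesssim\frac{(np\ell)^3}{d}+n^3e^{-\gamma^2d/2}.
\]
The second term is $\lesssim1/d$ since $n\le d$. It is absorbed by the first since $np\ell\ge\epsilon$. Finally, $p\ell\asymp h(p)$.
\end{proof}

\section{Analysis of the cell projection}\label{sec:cells}

Both proofs in this section use the standard moment bound
\begin{equation}\label{eq:hyper}
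\|Y\|_s\le s^{k/2}\|Y\|_2\qquad(Y\in\calH_k,\ s\ge2).
\end{equation}
For a polynomial of degree $k$ in a standard Gaussian vector $g$, this inequality is Gaussian hypercontractivity \cite[Theorem~5.10 and Remark~5.11]{Jan97}. To pass to the sphere, apply it as in \cite{DMSWX26b} to the polynomial $|g|^kY(g/|g|)$. The two factors are independent, and the $L^s$ norm of $|g|^k$ is at least its $L^2$ norm, so \eqref{eq:hyper} follows.

\subsection{Hilbert--Schmidt bound from cell sizes}

The next lemma is a spherical form of the level-$k$ inequality of Boolean analysis \cite[Section~9.5]{OD14}.

\begin{lemma}\label{lem:level}
Let $S\subseteq\Sph$ have positive measure and put $L=\log(e/\sigma(S))$. For all $k\ge1$,
\[
\|P_kf_S\|_2^2\le N_k\Big(\frac{16eL}{d}\Big)^{\min\{k,3\}}.
\]
\end{lemma}

\begin{proof}
Let $j=\lceil L\rceil+2$, so that $3\le j\le4L$ and $\sigma(S)\ge e^{-j}$. Put $\theta=4ej/d$ and $Y=P_kf_S$. We show that $\|Y\|_2^2\le N_k\theta^{\min\{k,3\}}$. Since
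\[
\|Y\|_2^2=\ip{f_S}Y_\sigma\le\|Y\|_\infty\le\sqrt{N_k}\,\|Y\|_2,
\]
we always have $\|Y\|_2^2\le N_k$, and so we may assume $\theta<1$.

If $k\le j$, H\"older's inequality and \eqref{eq:hyper} with $s=2j/k$ give
\[
\|Y\|_2^2=\ip{f_S}Y_\sigma\le\sigma(S)^{-1/s}\|Y\|_s\le(2ej/k)^{k/2}\|Y\|_2.
\]
Hence $\|Y\|_2^2\le(2ej/k)^k\le N_k\theta^k$ by \eqref{eq:dim}. If $k>j$, then \eqref{eq:dim} gives $\|Y\|_2^2\le\|f_S\|_2^2\le e^j\le N_j\theta^j\le N_k\theta^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
Fix $x\in\Sph$ and let $S=\{y:\ip xy\ge\tau\}$. This cap has measure $p$, and $\kappa(\ip x\cdot)=\sqrt{p/(1-p)}\,(f_S-1)$. By rotation invariance, Lemma~\ref{lem:level}, and \eqref{eq:dim},
\[
w_k=\|P_kK\|_\HS^2=\|P_k\kappa(\ip x\cdot)\|_2^2=\frac p{1-p}\|P_kf_S\|_2^2\lesssim p\ell^k\qquad(k=1,2).
\]

Next let $y\sim\sigma$ be independent of $X$, let $S(y)$ be its cell, and put $L=\log(e/\sigma(S(y)))$. Summing over cells and using Lemma~\ref{lem:level},
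\[
\E\|P_k\Pi\|_\HS^2=\E\sum_S\sigma(S)\|P_kf_S\|_2^2\lesssim N_k\,\E\big[(L/d)^{\min\{k,3\}}\big].
\]
It remains to show that $\E L^3\lesssim(np\ell)^3$; the lower moments then follow from Jensen's inequality.

Let $Q$ be the mass function of $\Bern(p)^{\otimes m}$ and set $R=Q(a(y))/\sigma(S(y))$. Summing over cells gives $\E[R\mid X]\le\sum_aQ(a)=1$. So $Z=\max\{\log R,0\}$ satisfies $\Prob(Z>s)\le e^{-s}$ for $s\ge0$. If $b$ is the number of ones in $a(y)$, then
\[
L\le1+Z+\log\frac1{Q(a(y))}\le1+Z+b\ell+\frac{np}{\epsilon},
\]
where we used $\log\frac1{1-p}\le\frac p{1-p}\le\frac p\epsilon$. Conditioning on $y$ shows that $b\sim\operatorname{Bin}(m,p)$, so $\E b^3\le(np)^3+3(np)^2+np$. Since $np\ge\epsilon$ and $\ell\ge1$, we get $\E L^3\lesssim(np\ell)^3$.
\end{proof}

\subsection{Operator bound from the divergence theorem}

We will write a harmonic as the divergence of a vector field. Its integral over a cell is then a flux through the walls of that cell. We can therefore discard the $x_i$-component of the field outside a thin slab around the $i$th wall without changing any cell average. Each slab has measure $O(p)$, and this is the source of the factor $p$ in Theorem~\ref{thm:op}.

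Fix $X$ satisfying $\calG$; expectations in this subsection are over $y\sim\sigma$. Identify the span of $x_1,\dots,x_m$ with $\R^m$. The definition of $\calG$ gives
\begin{equation}\label{eq:frame}
\sum_{i=1}^m\ip v{x_i}^2\asymp|v|^2\qquad(v\in\R^m).
\end{equation}
Let $t\in\R^m$ be the orthogonal projection of $y$ onto this span. The cell of $y$ is determined by $t$. Put
\[
D=d-m\asymp d,\qquad q=1-|t|^2.
\]
The density of $t$ on the unit ball is $\rho\propto q^{(D-2)/2}$. For large $n$ we have $D\ge4$, so $\rho$ is $C^1$ on the closed ball and vanishes on its boundary. For a smooth vector field $u:\R^m\to\R^m$, with Jacobian $\nabla u$, define
\begin{equation}\label{eq:T}
\calT u=-\frac{\dv(\rho qu)}{D\rho}=\ip tu-\frac qD\dv u.
\end{equation}
We regard functions of $t$ also as functions of $y$.

\begin{lemma}\label{lem:div}
Let $u$ be a smooth vector field on $\R^m$.
\begin{itemize}
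\item[(a)] If, for each $i$, $\ip u{x_i}$ vanishes on the hyperplane $\{\ip t{x_i}=\tau\}$, then $\Pi\calT u=0$.
\item[(b)] $\E(\calT u)^2\lesssim d^{-1}\E|u|^2+d^{-2}\E\|\nabla u\|_\HS^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the variable $t$, a cell $S$ is the intersection of the unit ball with $m$ half-spaces. By the divergence theorem, $-D\,\E[\one_S\calT u]$ is the outward flux of $\rho qu$ through the boundary of this convex set. On the curved part of the boundary, $\rho q=0$. On the $i$th flat face the normal is $\pm x_i$, and $\ip u{x_i}=0$. So the flux is zero.

(b) Write $\rho=e^{-V}$. For a smooth field $w$, put $\partial_w=\sum_jw_j\partial_j$ and
\[
\delta w=-\rho^{-1}\dv(\rho w)=\ip w{\nabla V}-\dv w.
\]
Integration by parts gives $\E[f\,\delta w]=\E[\partial_wf]$ for smooth $f$; in particular, $\delta$ of any smooth field has mean zero. The product rule gives
\[
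\partial_w(\delta w)=\delta(\partial_ww)+\ip w{(\nabla^2V)w}+\tr\big[(\nabla w)^2\big].
\]
Take $w=qu$, for which $\delta w=D\,\calT u$ is smooth by \eqref{eq:T}. With $f=\delta w$ we obtain
\begin{equation}\label{eq:bochner}
D^2\,\E(\calT u)^2=\E\ip w{(\nabla^2V)w}+\E\tr\big[(\nabla w)^2\big].
\end{equation}
Here $\nabla^2V=(D-2)(qI+2tt^\top)/q^2\preceq2Dq^{-2}I$, so the first term is at most $2D\,\E|u|^2$. Also $\nabla w=q\nabla u-2ut^\top$, so $\tr[(\nabla w)^2]\le\|\nabla w\|_\HS^2\le2\|\nabla u\|_\HS^2+8|u|^2$. Since $D\asymp d$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:slab}
Let $r=(d\ell)^{-1/2}$. Each slab $J_i=\{y:|\ip y{x_i}-\tau|\le r\}$ has measure $\sigma(J_i)\lesssim p$.
\end{lemma}

\begin{proof}
The cap bound $\sigma\{y:\ip y{x_i}\ge s\}\le e^{-ds^2/2}$ for $s\ge0$ \cite[Lemma~2.2]{Bal97} implies $\min\{p,1-p\}\le e^{-d\tau^2/2}$. Thus $|\tau|+r\lesssim\sqrt{\ell/d}$. This is at most $1/2$ for large $n$, since $\ell\lesssim\log n$ and $d\ge n$. The density of $\ip y{x_i}$ is proportional to $(1-s^2)^{(d-3)/2}$. On $[\tau-r,\tau+r]$ its logarithmic derivative has absolute value at most $2d|s|\lesssim1/r$, so the density varies there by a bounded factor. The right half of this interval has probability at most $p$.
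\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Let $Y\in\calH_k$ with $k\in\{1,2\}$. We must show that $\|\Pi Y\|_2^2\lesssim p\ell^k\|Y\|_2^2$.

\paragraph{Writing $Y$ as a divergence.}
There is a field $u$, constant if $k=1$ and linear if $k=2$, such that
\begin{equation}\label{eq:rep}
\E[Y\mid t]=\calT u,\qquad\E|u|^2\le d\,\|Y\|_2^2.
\end{equation}
If $k=1$, then $Y=\ip vy$ and $\|Y\|_2^2=|v|^2/d$; take $u$ to be the projection of $v$ onto $\R^m$. If $k=2$, then $Y=\ip y{My}$ with $M$ symmetric and traceless, and $\|Y\|_2^2=2\|M\|_\HS^2/(d(d+2))$. Let $B$ be the $m\times m$ block of $M$ on $\R^m$, and take $u=Bt$. Given $t$, the remaining $D$ coordinates of $y$ are uniform on a sphere of radius $\sqrt q$, and the corresponding block of $M$ has trace $-\tr B$. Hence
\[
\E[Y\mid t]=\ip t{Bt}-\frac qD\tr B=\calT u,\qquad
\E|u|^2=\frac{\|B\|_\HS^2}d\le d\,\|Y\|_2^2.
\]

\paragraph{Cutting off the field.}
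Put $u_i=\ip u{x_i}$. Choose a smooth $\psi:\R\to[0,1]$ supported in $[\tau-r,\tau+r]$, with $\psi(\tau)=1$ and $|\psi'|\le2/r$. Since $x_1,\dots,x_m$ form a basis of $\R^m$, we can define a smooth field $\tilde u$ by
\[
\ip{\tilde u(t)}{x_i}=\tilde u_i(t):=\psi(\ip t{x_i})\,u_i(t)\qquad(i\le m).
\]
Lemma~\ref{lem:div}(a) applies to $u-\tilde u$, so $\Pi Y=\Pi\calT u=\Pi\calT\tilde u$. Now use Lemma~\ref{lem:div}(b), and apply \eqref{eq:frame} to $\tilde u$ and to each of its partial derivatives. Since $r^{-2}=d\ell$, this gives
\begin{equation}\label{eq:local}
\|\Pi Y\|_2^2\le\E(\calT\tilde u)^2
\lesssim\sum_{i=1}^m\E\Big[\frac{\tilde u_i^2}d+\frac{|\nabla\tilde u_i|^2}{d^2}\Big]
\lesssim\frac1d\sum_{i=1}^m\E\Big[\one_{J_i}\Big(\ell u_i^2+\frac{|\nabla u_i|^2}d\Big)\Big].
\end{equation}

\paragraph{Integrating over the slabs.}
As a function of $y$, $u_i$ belongs to $\calH_{k-1}$. Its gradient is constant, and $|\nabla u_i|^2/d\le\E u_i^2$. By H\"older's inequality, Lemma~\ref{lem:slab}, \eqref{eq:hyper}, and $p^{-1/\ell}\le e$,
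\[
\E[\one_{J_i}u_i^2]\le\sigma(J_i)^{1-1/\ell}\,\|u_i\|_{2\ell}^2\lesssim p\ell^{k-1}\,\E u_i^2.
\]
So the $i$th expectation on the right of \eqref{eq:local} is $\lesssim p\ell^k\,\E u_i^2$. By \eqref{eq:frame} and \eqref{eq:rep},
\[
\|\Pi Y\|_2^2\lesssim\frac{p\ell^k}d\sum_{i=1}^m\E u_i^2
\lesssim\frac{p\ell^k}d\,\E|u|^2\le p\ell^k\|Y\|_2^2.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Comparison of proof techniques.}
The proof in \cite{DMSWX26a} exposes one vertex at a time, following \cite{MWX26}. This produces interaction functions of every order up to $n-1$, averaged over the posterior of the latent points given the graph. Orders two to five are expanded along an interpolating path with estimates on the remainder. The leading terms are controlled through a transportation inequality and the strong log-concavity of the posterior Gram matrix. Higher orders need a separate tail analysis, and the dense case is taken from earlier work. The proof in \cite{DMSWX26b} keeps this framework, and uses a truncation and a system of cavity recurrences to reach $d<n$. The proof in \cite{HMS26} estimates the probability of each typical graph by an induction on the vertices.

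None of these expansions is needed here. Exposing a single edge leaves one bilinear form, which spherical harmonics diagonalize exactly. The only conditional law that appears is the uniform law on a cell.

It matters that \emph{both} endpoints stay hidden. Revealing one of them would replace $\Pi K\Pi$ by $K\Pi$ and forfeit the gain from Theorem~\ref{thm:op}. The degree-one term of the final bound would become $n^3h(p)^2/d$. Up to logarithms, this is the scale reached in \cite{LMSY22} by revealing all latent points but one.

\paragraph{Sources of the ingredients.}
Reducing the divergence to the law of one edge given the others is due, in this problem, to Brennan, Bresler, and Nagaraj \cite{BBN20}. Intersections of caps and their complements are central to \cite{LMSY22}. For $k=1$, Theorem~\ref{thm:HS} bounds a conditional mean by an entropy, as is done for the Gram matrix in \cite{DMSWX26a} and for quantized samples in \cite{BHO19}. Spherical harmonics were applied to RGG detection in \cite{MWX26,DMSWX26b}, and the latter also combines H\"older's inequality with \eqref{eq:hyper} on rare events. Identity \eqref{eq:bochner} is a classical formula of Bochner type, whose Gaussian case is the second-moment formula for the divergence operator \cite[Section~1.3]{Nua06}. The contribution of this paper is the reduction to $\Pi K\Pi$, together with the cutoff argument for Theorem~\ref{thm:op}.

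\paragraph{Limitations when $d\le n$.}
The proofs of Lemma~\ref{lem:KL} and Theorem~\ref{thm:HS} do not use $d>n$. However, the field $\tilde u$ is built from the linear independence of $x_1,\dots,x_m$, and the last factor in \eqref{eq:three} is unbounded when $d\ll n$. The argument therefore does not recover the results of \cite{DMSWX26b} in that regime.

\end{document}
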